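\documentclass[12pt]{article}

\usepackage{amsthm, amsmath, amssymb}
\usepackage{enumerate}
\usepackage{thmtools, thm-restate}
\usepackage[colorlinks]{hyperref}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[numberlike=theorem]{lemma}
\declaretheorem[numberlike=theorem]{proposition}
\newtheoremstyle{parentheses}{\topsep}{\topsep}{\itshape}{}{}{}{ }{\thmnumber{(#2)}}
\theoremstyle{parentheses}
\newtheorem{claim}{}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\PG}{PG}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\spn}[1]{\langle #1 \rangle}
\newcommand{\defn}[1]{\textbf{#1}}

\title{A short proof of the modular plane theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

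\begin{document}

\maketitle

\begin{abstract}
Geelen and Kapadia proved that, in a vertically $4$-connected matroid, any representation over a finite field of a modular restriction of rank at least three extends uniquely to the whole matroid.
We give a short proof that constructs the extension directly and works over every field.
It uses only basic matroid theory and elementary simplicial cohomology.
\end{abstract}

\section{Introduction} \label{sec:introduction}

Let $M$ be a matroid and $X \subseteq E(M)$. The restriction $M|X$ is \defn{modular} when
\[ r(F \cap X) = r(F) + r(X) - r(F \cup X) \]
holds for all flats $F$ of $M$. This paper gives a new proof of the following result.

\begin{theorem}[Geelen, Kapadia, \cite{GK}] \label{thm:plane}
Let $\F$ be a finite field. If a vertically $4$-connected matroid has a modular restriction isomorphic to $\PG(2,\F)$, then it is representable over $\F$.
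\end{theorem}

\autoref{thm:plane} is a special case of the next theorem. For finite $\F$ this too is due to Geelen and Kapadia \cite[Theorem 1.2]{GK}, who deduce it from \autoref{thm:plane}. We prove it directly, with no assumption on the field.

\begin{restatable}{theorem}{maintheorem} \label{thm:main}
Let $\F$ be a field, $M$ a vertically $4$-connected matroid, and $N$ a modular restriction of $M$ with $r(N) \geq 3$. Each $\F$-representation of $N$ extends to an $\F$-representation of $M$, and any two such extensions differ only by row operations and column scaling.
\end{restatable}

These theorems have their origin in a result of Seymour \cite{Seymour}, which implies that a $3$-connected matroid with a modular three-point line is binary. Over larger finite fields, $3$-connectivity is not enough even with a modular plane, since a plane of another characteristic can be attached along part of a line \cite{GK}.

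The proof in \cite{GK}, the only earlier one we know of, studies a minimal counterexample. A duality construction and a long connectivity analysis supply a pair of elements to delete. Results on stabilizers \cite{GGW, GW} then give a representable matroid that nearly agrees with the counterexample, and a second connectivity analysis compares the two. None of these steps is used here. (Their method also shows that excluded minors for $\F$-representability have no $\PG(2,\F)$-restriction; we do not reprove that result.)

Our approach is to add one dimension at a time to the span of $X = E(N)$. Suppose that $e \notin \cl(X)$, and consider the family
\[ \cP_X(e) = \{ S \subseteq E(M) : e \in \cl(S \cup X) \setminus \cl(S) \}. \]
Contracting a set $S \in \cP_X(e)$ projects $e$ into the span of $X$, where modularity determines its vector up to a scalar. To place $e$, we have to choose these scalars consistently as $S$ varies. The obstruction to doing so is a $1$-cocycle on $\cP_X(e)$, and the following lemma removes it. Here $1$-acyclic means non-empty, connected under inclusion, and with vanishing first cohomology.

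\begin{restatable}{lemma}{keylemma} \label{lem:key}
If $M$ is a vertically $4$-connected matroid, $X$ is a set of rank at least three in $M$, and $e$ is a non-loop element of $M$, then $\cP_X(e)$ is $1$-acyclic.
\end{restatable}

Both halves of this plan have precedents. Tutte \cite{Tutte} coordinatized matroids by means of a homotopy theorem; see \cite{BJL} for a recent account. \autoref{lem:key} belongs to the family of topological Hall theorems, which began with Aharoni and Haxell \cite{AH} and Meshulam \cite{Meshulam} and was extended to matroids by Aharoni and Berger \cite{AB}. The closest result is that of Wdowinski \cite[Section 5]{Wdowinski}, who showed that a surplus in the Hall condition makes the space of solutions homologically connected. We take this principle from his work, and observe that vertical $4$-connectivity provides exactly the surplus needed to construct a representation.

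We prove \autoref{lem:key} from scratch in \autoref{sec:acyclicity}. The step that adds a dimension is in \autoref{sec:traces}, and \autoref{thm:main} follows in \autoref{sec:modular}.

\section{Definitions} \label{sec:definitions}

Matroids are finite, and our terminology follows Oxley \cite{Oxley}. We write $E$, $r$ and $\cl$ for the ground set, rank function and closure operator of $M$, and $S + e$ for $S \cup \{e\}$. The \defn{codimension} of a flat $B$ is $\codim(B) = r(M) - r(B)$.

We view an $\F$-representation of $M$ as a map $\rho$ from $E$ to an $\F$-vector space, and write $\spn{\rho(S)}$ for the span of the image of $S$. It \defn{extends} a representation $\sigma$ of $M|X$ if some injective linear map on $\spn{\sigma(X)}$ sends $\sigma(x)$ to $\rho(x)$ for all $x \in X$. In matrix terms, applying an injective linear map means performing row operations, where zero rows may be added or removed.

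A \defn{vertical $\ell$-separation} is a partition $(A,B)$ of $E$ into two non-spanning sets, each of size at least $\ell$, with $r(A) + r(B) - r(M) < \ell$. If there is none for $\ell \leq 3$, then $M$ is \defn{vertically $4$-connected}. This property enters the proof only through the following Hall-type inequality.

\begin{proposition} \label{prop:surplus}
If $B$ is a flat of a vertically $4$-connected matroid $M$ and $3 \leq r(B) < r(M)$, then $r(E \setminus B) \geq \codim(B) + 3$.
\end{proposition}

\begin{proof}
Let $A = E \setminus B$ and $k = r(A) + r(B) - r(M)$; we must show that $k \geq 3$. If $A$ is spanning, then $k = r(B) \geq 3$. Otherwise $r(A)$ and $r(B)$ both exceed $k$, so $(A,B)$ is a vertical $(k+1)$-separation and $k + 1 \geq 4$.
\end{proof}

A \defn{complex} is a finite family of sets that contains $\emptyset$ and is closed under taking subsets. It is \defn{$k$-acyclic} if its reduced simplicial cohomology groups $\widetilde{H}^j(\,\cdot\,;G)$ vanish for all $j \leq k$ and all abelian groups $G$. This condition is vacuous for $k \leq -2$. A complex $\cK$ is a \defn{cone} if there is an element $g$ with $S + g \in \cK$ for all $S \in \cK$; cones are $k$-acyclic for every $k$.

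We need three standard facts, for which \cite{Bjorner} and \cite{Hatcher} are references. The first is read off from the Mayer--Vietoris exact sequence
\[ \cdots \to \widetilde{H}^j(\cK \cup \cL) \to \widetilde{H}^j(\cK) \oplus \widetilde{H}^j(\cL) \to \widetilde{H}^j(\cK \cap \cL) \to \widetilde{H}^{j+1}(\cK \cup \cL) \to \cdots. \]

\begin{proposition} \label{prop:mv}
Let $\cK$ and $\cL$ be $k$-acyclic complexes.
\begin{enumerate}[(i)]
\item If $\cK \cap \cL$ is $(k-1)$-acyclic, then $\cK \cup \cL$ is $k$-acyclic.
\item If $\cK \cup \cL$ is $(k+1)$-acyclic, then $\cK \cap \cL$ is $k$-acyclic.
\end{enumerate}
\end{proposition}

The \defn{order complex} of a finite family of sets $\cP$, denoted $\Delta(\cP)$, consists of the chains of $\cP$ under inclusion. We call the poset $\cP$ \defn{$k$-acyclic} if $\Delta(\cP)$ is. When $\cP$ is the family of non-empty members of a complex $\cK$, its order complex is the barycentric subdivision of $\cK$, and so has the same cohomology as $\cK$.

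\begin{proposition}[see {\cite[Corollary 10.12]{Bjorner}}] \label{prop:retract}
If $f : \cP \to \cP$ preserves inclusion and $f(S) \subseteq S$ for all $S \in \cP$, then $\Delta(\cP)$ and $\Delta(f(\cP))$ are homotopy equivalent.
\end{proposition}

The third fact spells out the vanishing of $\widetilde{H}^{-1}$, $\widetilde{H}^0$ and $\widetilde{H}^1$.

\begin{proposition} \label{prop:cocycle}
Let $\cP$ be a $1$-acyclic poset of sets.
\begin{enumerate}[(i)]
\item $\cP$ is non-empty, and any function on $\cP$ that takes equal values on comparable members is constant.
\item Let $c$ map the pairs $S \subseteq T$ in $\cP$ to an abelian group $G$, written multiplicatively. If $c(S,U) = c(S,T)\,c(T,U)$ whenever $S \subseteq T \subseteq U$, then there is a function $h : \cP \to G$ with $c(S,T) = h(T)/h(S)$ for all such pairs.
\end{enumerate}
\end{proposition}

\section{Acyclicity} \label{sec:acyclicity}

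In this section we prove \autoref{lem:key}. For a non-loop element $e$ of a matroid $M$, we define the complex
\[ \cK(M,e) = \{ S \subseteq E : e \notin \cl(S) \}. \]
The following lemma is a weak form of the shellability of geometric semilattices, due to Wachs and Walker \cite{WW}. Deletion and contraction give a quick proof.

\begin{lemma} \label{lem:nonspanning}
The complex $\cK(M,e)$ is $(r(M)-3)$-acyclic.
\end{lemma}

\begin{proof}
We use induction on $|E|$. There is nothing to prove if $r(M) \leq 1$, so we may choose $g \notin \cl(\{e\})$. If $g$ is a coloop, then $\cK(M,e)$ is a cone. Otherwise, $\cK(M,e)$ is the union of $\cK(M \backslash g, e)$ and the cone $\{S : S + g \in \cK(M,e)\}$, and these two complexes intersect in $\cK(M/g, e)$. Since $r(M \backslash g) = r(M)$ and $r(M/g) = r(M) - 1$, the induction hypothesis and \autoref{prop:mv}(i) give the result.
\end{proof}

We now restate and prove the main lemma.

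\keylemma*

\begin{proof}
\setcounter{claim}{0}
If $e \in \cl(X)$, then $\emptyset$ is the least member of $\cP_X(e)$, so the order complex is a cone. We therefore assume that $e \notin \cl(X)$.

Let $\cB$ be the set of flats that contain $X$ but not $e$. It is non-empty and closed under intersection, and each of its members has codimension at least one. For $B \in \cB$, let
\[ \cU(B) = \{ S \in \cK(M,e) : S \not\subseteq B \}. \]
We have $e \in \cl(S \cup X)$ exactly when no member of $\cB$ contains $S$. Hence $\cP_X(e) = \bigcap_{B \in \cB} \cU(B)$.

\begin{claim} \label{clm:one}
For each $B \in \cB$, the poset $\cU(B)$ is $\codim(B)$-acyclic.
\end{claim}

Let $A = E \setminus B$, so $e \in A$. The map $S \mapsto S \cap A$ sends $\cU(B)$ into itself, and its image is the family of non-empty members of $\cK(M|A, e)$. By \autoref{prop:retract} and \autoref{lem:nonspanning}, $\cU(B)$ is $(r(A)-3)$-acyclic. By \autoref{prop:surplus}, $r(A) - 3 \geq \codim(B)$. This proves (\ref*{clm:one}).

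\begin{claim} \label{clm:many}
If $m \geq 1$ and $B_1, \ldots, B_m \in \cB$ all have codimension at least $k$, then $\cU(B_1) \cap \cdots \cap \cU(B_m)$ is $k$-acyclic.
\end{claim}

Suppose not. As $k \leq r(M)$, we can choose a counterexample with $k$ maximum and, subject to that, with $m$ minimum. By (\ref*{clm:one}), $m \geq 2$. Let $\cU = \bigcap_{i<m} \cU(B_i)$. Both $\cU$ and $\cU(B_m)$ are $k$-acyclic by the choice of $m$.

If $B_m \subseteq B_i$ for some $i < m$, then $\cU(B_i) \subseteq \cU(B_m)$ and $B_m$ could be omitted. So for each $i < m$, the flat $B_i \cap B_m$ is properly contained in $B_m$ and has codimension at least $k+1$. By the choice of $k$, the poset
\[ \cU \cup \cU(B_m) = \bigcap_{i<m} \cU(B_i \cap B_m) \]
is $(k+1)$-acyclic. Now $\cU$ and $\cU(B_m)$ are both closed under taking supersets within $\cK(M,e)$, so a chain in their union lies in whichever of them contains its least member. Thus $\Delta(\cU)$ and $\Delta(\cU(B_m))$ have union $\Delta(\cU \cup \cU(B_m))$ and intersection $\Delta(\cU \cap \cU(B_m))$. By \autoref{prop:mv}(ii), $\cU \cap \cU(B_m)$ is $k$-acyclic, a contradiction. This proves (\ref*{clm:many}).

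\medskip
The lemma follows by applying (\ref*{clm:many}) to all the members of $\cB$, with $k = 1$.
\end{proof}

\section{Traces} \label{sec:traces}

A representation of $M$ records how the span of each set meets the span of $X$. We now describe this information without assuming that $M$ is representable.

Fix a field $\F$ and let $X \subseteq E$. A \defn{trace} on $X$ is an $\F$-vector space $V$ of dimension $r(X)$, together with a subspace $V(S)$ for each $S \subseteq E$, such that
\begin{enumerate}[(T1)]
\item $\dim V(S) = r(S) + r(X) - r(S \cup X)$,
\item $V(S) \subseteq V(T)$ whenever $S \subseteq T$, and
\item $V(S+g) \not\subseteq V(T)$ whenever $g \in E$ and $S \subseteq T$ are members of $\cP_X(g)$.
\end{enumerate}
Conditions (T1) and (T2) alone imply that the quotient
\[ L_g(S) = V(S+g)/V(S) \]
has dimension one if $S \in \cP_X(g)$, and is zero otherwise. For $S \subseteq T$, inclusion induces a linear map $L_g(S) \to L_g(T)$, and for $S \subseteq T \subseteq U$ the map $L_g(S) \to L_g(U)$ is the composite of the maps through $L_g(T)$. Condition (T3) says that these maps are non-zero between members of $\cP_X(g)$.

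An \defn{embedding} of a trace $V$ in an $\F$-representation $\rho$ of $M$ is an injective linear map $\varphi : V \to \spn{\rho(E)}$ such that $\varphi(V(S)) \subseteq \spn{\rho(S)}$ for all $S \subseteq E$. Comparing dimensions, we see that any embedding satisfies $\varphi(V) = \spn{\rho(X)}$ and $\varphi(V(S)) = \spn{\rho(S)} \cap \spn{\rho(X)}$.

The next lemma enlarges a trace by one dimension. Its last assertion will give the uniqueness in \autoref{thm:main}.

\begin{lemma} \label{lem:extend}
Let $M$ be a vertically $4$-connected matroid, $V$ a trace on a set $X$ of rank at least three, and $e \in E \setminus \cl(X)$. There is a trace $V' \supseteq V$ on $X + e$ such that $V(S) \subseteq V'(S)$ for all $S \subseteq E$. Moreover, every embedding of $V$ in an $\F$-representation of $M$ extends to an embedding of $V'$ in that representation.
\end{lemma}

\begin{proof}
\setcounter{claim}{0}
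Let $\cP = \cP_X(e)$. We begin by choosing the projections of $e$ consistently.

\begin{claim} \label{clm:coherent}
There are vectors $w_S \in V(S+e) \setminus V(S)$, for $S \in \cP$, such that $w_S - w_T \in V(T)$ whenever $S \subseteq T$ in $\cP$.
\end{claim}

Pick a non-zero $b_S \in L_e(S)$ for each $S \in \cP$. For $S \subseteq T$ in $\cP$, the image of $b_S$ in $L_e(T)$ is $c(S,T)\, b_T$ for some scalar $c(S,T)$, which is non-zero by (T3). Composing maps gives $c(S,U) = c(S,T)\,c(T,U)$. By \autoref{lem:key} and \autoref{prop:cocycle}(ii) with $G = \F^\times$, we can write $c(S,T) = h(T)/h(S)$. Then $h(S)\,b_S$ maps to $h(T)\,b_T$, and we let $w_S$ be any representative of $h(S)\,b_S$. This proves (\ref*{clm:coherent}).

\medskip
We also set $w_S = 0$ when $e \in \cl(S)$, so $w_S$ is now defined whenever $e \in \cl(S \cup X)$. The relation $w_S - w_T \in V(T)$ continues to hold for all such $S$ and all $T \supseteq S$. Indeed, either $S, T \in \cP$, or $e \in \cl(T)$, in which case $w_T = 0$ and $w_S \in V(S+e) \subseteq V(T+e) = V(T)$.

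Let $V' = V \oplus \F u$, where $u$ is a new vector, and define
\[ V'(S) = \begin{cases} V(S) + \F(u - w_S) & \text{if } e \in \cl(S \cup X), \\ V(S) & \text{otherwise.} \end{cases} \]
Replacing $X$ by $X+e$ increases the right side of (T1) by one if $e \in \cl(S \cup X)$, and leaves it unchanged otherwise. So $V'$ satisfies (T1) for $X + e$, and it satisfies (T2) by the previous paragraph. The definition also shows that
\begin{enumerate}[(a)]
\item $V'(S) \cap V = V(S)$,
\item $V'(S) \subseteq V$ if and only if $e \notin \cl(S \cup X)$, and
\item $u \in V'(S)$ if and only if $e \in \cl(S)$.
\end{enumerate}

To verify (T3), fix a non-loop element $g$, and let $\cQ = \cP_X(g)$ and $\cQ' = \cP_{X+e}(g)$. Then $\cQ \subseteq \cQ'$, and $\cQ$ is closed under taking supersets within $\cQ'$. For $S \in \cQ' \setminus \cQ$ we have $g \in \cl((S \cup X) + e) \setminus \cl(S \cup X)$, and hence $e \in \cl((S \cup X) + g) \setminus \cl(S \cup X)$. We call a pair $S \subseteq T$ in $\cQ'$ \defn{degenerate} if $V'(S+g) \subseteq V'(T)$, and must show that there are no such pairs.

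\begin{claim} \label{clm:crossing}
If $(S,T)$ is degenerate, then $S \notin \cQ$ and $T \in \cQ$.
\end{claim}

If $S \in \cQ$, then $T \in \cQ$, and (a) gives $V(S+g) \subseteq V(T)$, contradicting (T3) for $V$. So $S \notin \cQ$, and $V'(S+g) \not\subseteq V$ by (b). Then $V'(T) \not\subseteq V$, so $e \in \cl(T \cup X)$, and therefore $T \in \cQ$. This proves (\ref*{clm:crossing}).

\begin{claim} \label{clm:spread}
If $(S,T)$ is degenerate, then so is $(S,T')$ for every $T' \in \cQ$ that contains $S$.
\end{claim}

On pairs $S_1 \subseteq S_2$ in $\cQ'$, let $z(S_1,S_2)$ be $1$ if the pair is degenerate and $0$ otherwise. A pair is degenerate exactly when the induced map between the one-dimensional spaces $V'(S_1+g)/V'(S_1)$ and $V'(S_2+g)/V'(S_2)$ is zero. So, for a chain $S_1 \subseteq S_2 \subseteq S_3$, the pair $(S_1,S_3)$ is degenerate if and only if one of $(S_1,S_2)$ and $(S_2,S_3)$ is. By (\ref*{clm:crossing}), these two are not both degenerate. Therefore
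\[ z(S_1,S_3) = z(S_1,S_2) + z(S_2,S_3). \]
By \autoref{lem:key} for $X+e$ and \autoref{prop:cocycle}(ii) with $G = (\mathbb{Z},+)$, there is a function $d : \cQ' \to \mathbb{Z}$ with $z(S_1,S_2) = d(S_2) - d(S_1)$. No pair within $\cQ$ is degenerate, so $d$ is constant on $\cQ$, by \autoref{lem:key} for $X$ and \autoref{prop:cocycle}(i). As $T, T' \in \cQ$, we get $z(S,T') = z(S,T)$. This proves (\ref*{clm:spread}).

\begin{claim} \label{clm:none}
No pair is degenerate.
\end{claim}

Suppose that $(S,T)$ is. Since $S \in \cQ' \setminus \cQ$, neither $e$ nor $g$ lies in $\cl(S)$. Hence $e \in \cl(S+g)$ if and only if $g \in \cl(S+e)$. If both hold, then (c) gives $u \in V'(S+g) \subseteq V'(T)$, so $e \in \cl(T)$ and then $g \in \cl(T)$. This is impossible as $T \in \cQ'$, so neither holds.

It follows that $S + e \in \cQ$, and (\ref*{clm:spread}) gives $V'(S+g) \subseteq V'(S+e)$. The first of these spaces has dimension $\dim V'(S) + 1$ and the second has dimension at most that, so they are equal. But by (c), $u$ belongs to the second and not to the first. This proves (\ref*{clm:none}), so $V'$ is a trace on $X+e$.

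\medskip
Finally, suppose that $V$ is embedded in a representation $\rho$ of $M$. We identify $V$ with its image $\spn{\rho(X)}$, so that $V(S) = V \cap \spn{\rho(S)}$. For $S \in \cP$, choose $y_S \in V$ with $\rho(e) - y_S \in \spn{\rho(S)}$. Then $y_S \in V(S+e) \setminus V(S)$, so $y_S - a_S w_S \in V(S)$ for a unique $a_S \in \F^\times$. If $S \subseteq T$ in $\cP$, then $y_S - y_T$ and $w_S - w_T$ both lie in $V(T)$, which forces $a_S = a_T$. By \autoref{lem:key} and \autoref{prop:cocycle}(i), the scalars $a_S$ have a common value $a$.

We extend the embedding by sending $u$ to $a^{-1}\rho(e)$. The resulting map is injective because $\rho(e) \notin V$. It sends $u - w_S$ to $a^{-1}(\rho(e) - a w_S)$, which lies in $\spn{\rho(S)}$ both when $S \in \cP$ and when $e \in \cl(S)$. Hence it is an embedding of $V'$.
\end{proof}

\section{Modular restrictions} \label{sec:modular}

Modularity is needed only to provide the first trace.

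\begin{lemma} \label{lem:start}
Let $\sigma$ be an $\F$-representation of a modular restriction $M|X$ of $M$. The space $V = \spn{\sigma(X)}$, with the subspaces $V(S) = \spn{\sigma(\cl(S) \cap X)}$, is a trace on $X$.
\end{lemma}

\begin{proof}
Condition (T1) is the modular equation for the flat $\cl(S)$, and (T2) is clear. Let $S \subseteq T$ be members of $\cP_X(g)$. Then $V(S+g) \neq V(S)$, so some $x \in X$ lies in $\cl(S+g) \setminus \cl(S)$. Thus $g \in \cl(S+x)$, and since $g \notin \cl(T)$, we have $x \notin \cl(T)$. As $\cl(T) \cap X$ is a flat of $M|X$, it follows that $\sigma(x) \in V(S+g) \setminus V(T)$. This is (T3).
\end{proof}

We can now prove \autoref{thm:main}, and with it \autoref{thm:plane}.

\maintheorem*

\begin{proof}
Let $X = E(N)$, let $\sigma$ be an $\F$-representation of $N$, and let $V$ be the trace given by \autoref{lem:start}. Applying \autoref{lem:extend} a total of $r(M) - r(X)$ times, we obtain a trace $W \supseteq V$ on a spanning set $Y$ of $M$. It satisfies $V(S) \subseteq W(S)$ for all $S$, and every embedding of $V$ in an $\F$-representation of $M$ extends to $W$.

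Since $Y$ is spanning, $\dim W(S) = r(S)$ for all $S$, and $\cP_Y(g)$ consists of all sets that do not span $g$. For each $g \in E$, choose a vector $\rho(g)$ that spans $W(\{g\})$; for $g \in X$ we can and do take $\rho(g) = \sigma(g)$. By (T2), $\rho(S) \subseteq W(S)$, so $\dim \spn{\rho(S)} \leq r(S)$. If $I$ is independent and $g \in I$, then (T3) for the pair $\emptyset \subseteq I \setminus \{g\}$ shows that $\rho(g) \notin W(I \setminus \{g\})$. So $\rho$ maps independent sets to linearly independent families. Therefore $\rho$ is a representation of $M$, and it extends $\sigma$.

Let $\rho'$ be any $\F$-representation of $M$ that extends $\sigma$. The injective linear map on $V$ that sends $\sigma(x)$ to $\rho'(x)$ for all $x \in X$ is an embedding of $V$ in $\rho'$, because $\rho'(\cl(S)) \subseteq \spn{\rho'(S)}$. It extends to an embedding $\varphi$ of $W$. For each non-loop element $g$, the vector $\varphi(\rho(g))$ is non-zero and lies in $\spn{\rho'(\{g\})}$. Hence $\rho'$ is obtained from $\rho$ by applying the injective linear map $\varphi$ and scaling the vectors, that is, by row operations and column scaling.
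\end{proof}

\end{document}
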